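\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sB}{\mathsf B}
\newcommand{\sN}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Gr}{Gr}
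\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Higher coherence for invertible objects and multi-graded ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for all $E_n$-gradings of a
symmetric monoidal $\infty$-category by invertible objects to be uniquely
$E_\infty$. The least such $n$ is $3$ for genuine $G$-spectra with $G$ finite,
$\max(3,d-2)$ for motivic spectra over $\C(t_1,\ldots,t_d)$, and $h+2$ for
$K(h)$-local spectra. We also determine exactly how commutative the grading
generated by each invertible $G$-spectrum can be.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equivariant and motivic homotopy groups are indexed by invertible objects.
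Dugger \cite{Du} worked out what such an indexing requires in the homotopy
category. He showed that it can always be made associative, and that its
commutativity is controlled by one invariant of an invertible object $X$, the
\emph{basic commuter} $\tau_X=\operatorname{tr}(\mathrm{id}_X)$.

To build graded ring spectra, their module categories or Thom spectra, one needs
the grading before passing to the homotopy category. Commutativity then becomes
an infinite tower of structures $E_1,E_2,\ldots,E_\infty$, and each step meets
infinitely many obstructions in the stable stems. We show that in the standard
examples this tower stops at a finite stage. Equivariantly it stops at $E_3$, for
every finite group. Motivically the stage is governed by the cohomological
dimension of the field, and chromatically by the height. In the equivariant case
we also solve the obstruction problems. In particular, $\tau_X$ turns out to be
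the only obstruction to an $E_2$-structure.

\subsection{Statement of the problem}
Let $\cC$ be a symmetric monoidal $\infty$-category with unit $\one$. Its
invertible objects form a grouplike $E_\infty$-space $\cP(\cC)$, with associated
spectrum $\pic(\cC)$ and group of components $\Pic(\cC)$.

\begin{defn}
Let $A$ be an abelian group and $1\leq n\leq\infty$. An \textbf{$E_n$-grading}
of $\cC$ by $A$ is an $E_n$-map $A\to\cP(\cC)$. Write $\Gr_n(A)$ for the space
of these. The \textbf{coherence degree} $c(\cC)$ is the least $n$ such that
$\Gr_\infty(A)\to\Gr_n(A)$ is an equivalence for every $A$.
\end{defn}

When $\cC$ is stable, an $E_n$-grading $a\mapsto X_a$ makes the spectra
$\map(X_a,\one)$ into an $A$-graded $E_n$-ring spectrum. Its $\pi_0$ is the
multi-graded homotopy ring of \cite{Du}. When $\cC$ is an ordinary category,
$E_1$-gradings amount to the $A$-trivializations of \cite[\S7]{Du}. We ask two
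questions. What is $c(\cC)$? Which homomorphisms $A\to\Pic(\cC)$ lift to
$E_n$-gradings?

\subsection{Coherence results}
The first result is a general criterion.

\begin{thm}[Coherence criterion]
\label{th:criterion}
For $1\leq n<\infty$ the following are equivalent:
\begin{enumerate}
\item[(i)] $c(\cC)\leq n$;
\item[(ii)] $\Gr_\infty(\Z^2)\to\Gr_n(\Z^2)$ is an equivalence;
\item[(iii)] the space $\Map_*(K(\Z,n),\cP(\cC))$ is contractible.
\end{enumerate}
\end{thm}

Our main theorem evaluates the coherence degree. Write $\Sp^G$ for genuine
$G$-spectra and $\SH(k)$ for motivic spectra over $k$. Neither category is
localized or completed.

\begin{thm}[Finite coherence]
\label{th:main}\mbox{}
\begin{enumerate}
\item[(a)] For every finite group $G$ one has $c(\Sp^G)=3$.
\item[(b)] Let $k$ be a field of characteristic zero and finite cohomological
dimension $d$. Then
\[ 3\leq c(\SH(k))\leq\max(3,d-2), \]
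and the upper bound is attained if $H^d(k;\Z/2)\neq0$.
\item[(c)] Suppose that $\cC$ is stable and that $\End(\one)$ is nonzero and
$K(h)$-local, where $1\leq h<\infty$. Then $c(\cC)$ is $h+2$ or $h+3$. It is
$h+2$ for $K(h)$-local spectra, and $h+3$ for modules over the Lubin--Tate
theory of an algebraically closed field.
\end{enumerate}
\end{thm}

For example, the coherence degree is $3$ over $p$-adic fields and totally
imaginary number fields. Every integer $\geq3$ occurs over one of the fields
$\C(t_1,\ldots,t_d)$.

\subsection{Gradings of equivariant spectra}
Let $G$ be finite. For $X\in\Pic(\Sp^G)$ and $H\leq G$, define $d_X(H)$ by
$\Phi^HX\simeq S^{d_X(H)}$. Say that $X$ \textbf{is $E_n$} if the homomorphism
$\Z\to\Pic(\Sp^G)$ sending $1$ to $X$ lifts to an $E_n$-grading. Every $X$ is
$E_1$.

\begin{thm}[One object]
\label{th:one}
Let $X$ be an invertible $G$-spectrum.
\begin{enumerate}
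\item[(a)] $X$ is $E_2$ if and only if $\tau_X=1$, if and only if every $d_X(H)$
is even.
\item[(b)] $X$ is $E_3$ if and only if it is $E_\infty$, if and only if $d_X=0$,
if and only if it has finite order.
\end{enumerate}
\end{thm}

For general grading groups we need some notation. Let $\sB$ be the Burnside ring
of $G$. The marks $x\mapsto(x_H)$ embed it with finite index in
$\sN=\prod_{(H)}\Z$. Put $\sB_p=\sB\otimes\Z_p$ and
$\widehat{\sB}=\prod_p\sB_p$, and likewise for $\sN$. Let
$\mu\subseteq\widehat{\sB}^\times$ be the product over $p$ of the groups of roots
of unity in $\sB_p$ of order prime to $p$. Define
\[ \Gamma_G=\widehat{\sN}^\times/\sN^\times\mu. \]
This surjects onto
$\widehat{\sN}^\times/\sN^\times\widehat{\sB}^\times\cong\Pic(\sB)$, which is the
torsion subgroup of $\Pic(\Sp^G)$.

\begin{thm}[General grading groups]
\label{th:general}\mbox{}
\begin{enumerate}
\item[(a)] For every abelian group $A$ and $3\leq n\leq\infty$, the space of
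$E_n$-gradings of $\Sp^G$ by $A$ is equivalent to the discrete set
$\Hom(A,\Gamma_G)$. For finite $A$ this also holds when $n=2$.
\end{enumerate}
Now let $A$ be finitely generated with torsion subgroup $T$, and let
$\phi\colon A\to\Pic(\Sp^G)$ be a homomorphism.
\begin{enumerate}
\item[(b)] $\phi$ lifts to an $E_2$-grading if and only if $\tau_{\phi(a)}=1$ for
all $a$ and $\phi|_T$ lifts to a homomorphism $T\to\Gamma_G$.
\item[(c)] If $T$ has odd order, $\phi$ lifts to an $E_1$-grading if and only if
$\phi|_T$ lifts to a homomorphism $T\to\Gamma_G$.
\end{enumerate}
\end{thm}

In the homotopy category the whole Picard group can be used as an associative
grading \cite[\S7]{Du}. Part (c) shows that this can fail for spectra.

\begin{cor}
\label{co:nograding}
If the square of an odd prime divides $|G|$, then the identity of $\Pic(\Sp^G)$
does not lift to an $E_1$-grading.
\end{cor}

\subsection{Applications}
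Over $\C$ and $\R$ the classification carries over to all invertible motivic
spectra, without any knowledge of the motivic Picard group.

\begin{cor}
\label{co:RC}
Let $k=\C$ or $\R$, and let $G=\operatorname{Gal}(\C/k)$. Then $c(\SH(k))=3$. A
homomorphism $A\to\Pic(\SH(k))$ lifts to an $E_n$-grading if and only if its
Betti realization $A\to\Pic(\Sp^G)$ does.
\end{cor}

Thus over $\R$ the sphere $S^{a,b}$ is $E_2$ exactly when $a$ and $b$ are even,
and it is $E_3$ only when $a=b=0$.

Carmeli, Nikolaus and Yuan \cite{CNY} proved that $A\mapsto\bS[A]$ embeds
finitely generated abelian groups fully faithfully in $E_\infty$-rings. We can
say exactly how much commutativity their theorem needs.

\begin{cor}
\label{co:grouprings}
The functor $A\mapsto\bS[A]$ from finitely generated abelian groups to
$E_n$-ring spectra is fully faithful if and only if $n\geq3$.
\end{cor}

\subsection{Some background, and what is left open}
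The theory for ordinary categories is in \cite{Du}; see \cite{GJ} for a recent
treatment. Lurie \cite{Lu} showed that $S^2$ is $E_2$, and it is well known not to
be $E_3$. We use his construction for complex representation spheres.

The $E_\infty$-gradings by $\Z$ are the \emph{strict} Picard elements of Lawson
\cite{La}. Carmeli \cite{Ca} computed them for the sphere. This is the case $G=1$,
$n=\infty$ of Theorem~\ref{th:general}(a), and his $p$-complete calculation is an
essential input here. Burklund, Schlank and Yuan \cite{BSY} did the same for
Lubin--Tate theories. Hui and Luecke \cite{HL} interpolate between arbitrary and
strict Picard elements in a different way, through the Postnikov tower of $\bS$.
They prove a stabilization result for that tower when high Eilenberg--MacLane
spaces are acyclic.

The nullity arguments in Section~\ref{se:criterion} are of a kind familiar from
Bousfield's work \cite{Bo}. Proposition~\ref{pr:QL} is a comparison of
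Quillen--Lichtenbaum type. Such comparisons for the motivic sphere are developed
in \cite{BEO,BBX}; we prove the version we need because the exact range matters.

Two limitations should be noted. We do not obtain a criterion for $E_1$-gradings
by groups with $2$-torsion. Also, apart from $\R$, we do not treat formally real
fields or fields of positive characteristic.

\subsection{Organization of the paper}
Section~\ref{se:criterion} proves the criterion, and Section~\ref{se:sphere}
applies it to the sphere. Sections~\ref{se:equiv} and~\ref{se:low} contain the
equivariant results. Section~\ref{se:motivic} treats motivic spectra and
Section~\ref{se:chromatic} the chromatic case. Throughout, $\Map$ denotes a
mapping space and $\map$ a mapping spectrum.


\section{Coherence for gradings}
\label{se:criterion}

In this section we prove Theorem~\ref{th:criterion}, together with a lemma that
helps to verify its condition (iii).

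\medskip

Let $P$ be any grouplike $E_\infty$-space, with connective spectrum $\mathfrak p$,
and let $\Gr_n(A,P)$ be the space of $E_n$-maps $A\to P$. Delooping gives
\[
\Gr_n(A,P)\simeq\Map_*(K(A,n),B^nP)\simeq
\Map(\Sigma^{-n}\Sigma^\infty K(A,n),\mathfrak p).
\]
The limit over $n$ is $\Gr_\infty(A,P)=\Map(HA,\mathfrak p)$.

Given a connected pointed space $K$, call a pointed space $Y$ \textbf{$K$-null}
if $\Map_*(K,Y)$ is contractible. This depends only on the base component of $Y$,
and it is preserved by limits of pointed spaces.

Let $\cZ$ be the class of connective spectra $Z$ with
$\Map(Z,\mathfrak p)\simeq*$. It is closed under colimits, extensions and
retracts, and hence under tensoring with connective spectra. The space $P$ is
$K$-null exactly when $\Sigma^\infty K\in\cZ$.

\begin{lemma}
\label{le:stable}
If $P$ is $K(A,n)$-null, then for all $m\geq n$ it is $K(A,m)$-null and
$\Gr_\infty(A,P)\to\Gr_m(A,P)$ is an equivalence.
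\end{lemma}

\begin{proof}
Put $K=K(A,n)$. The bar filtration of $BK=K(A,n+1)$ has first stage $\Sigma K$
and layers $\Sigma^jK^{\wedge j}$ for $j\geq1$. So $P$ is $BK$-null.

Let $Z$ be the fiber of
$\Sigma^{-n}\Sigma^\infty K\to\Sigma^{-n-1}\Sigma^\infty BK$. It has an
exhaustive filtration with layers
\[
\Sigma^\infty K\otimes\Sigma^{j-n-2}\Sigma^\infty K^{\wedge(j-1)},\qquad j\geq2.
\]
The second factor is connective because $K$ is $(n-1)$-connected. Hence
$Z\in\cZ$. The fiber sequence
\[ \Gr_{n+1}(A,P)\to\Gr_n(A,P)\to\Map(Z,\mathfrak p) \]
shows that its first map is an equivalence. Now repeat and pass to the limit.
\end{proof}

\begin{lemma}
\label{le:allA}
If $P$ is $K(\Z,n)$-null, it is $K(A,n)$-null for every abelian group $A$.
\end{lemma}

\begin{proof}
The stable splitting of a product handles $A=\Z^r$, and filtered colimits handle
all free groups. If $A=F_0/F_1$ with $F_0$ and $F_1$ free, then $K(A,n)$ is the
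realization of the bar construction $[j]\mapsto K(F_0\oplus F_1^j,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Take $P=\cP(\cC)$. By the two lemmas, (iii) implies (i) and (ii).

Assume (ii) and put $K=K(\Z,n)$. Passing to a retract gives
$\Gr_\infty(\Z)\simeq\Gr_n(\Z)$. Since $\Gr_\infty$ takes sums to products, the
restriction $\Gr_n(\Z^2)\to\Gr_n(\Z)^2$ is an equivalence. Its fiber is
$\Map(\Sigma^{-n}\Sigma^\infty(K\wedge K),\mathfrak p)$, so
$\Sigma^{-n}\Sigma^\infty(K\wedge K)\in\cZ$. The tensor product of this spectrum
with $H\Z$ has $\Sigma^nH\Z$ as a retract. Thus $\Sigma^nH\Z\in\cZ$, and
\[
\Map_*(K,P)\simeq\Omega^n\Gr_n(\Z)\simeq\Omega^n\Gr_\infty(\Z)
\simeq\Map(\Sigma^nH\Z,\mathfrak p)\simeq*.
\]
This proves (iii). Finally, (i) gives (ii), and hence (iii), with $c(\cC)$ in
place of $n$. Lemma~\ref{le:stable} then gives (iii) for $n$.
\end{proof}

If $\cC$ is stable and $R=\End(\one)$, the base component of $\cP(\cC)$ is
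$BGL_1R$. So $c(\cC)$ depends only on the $E_\infty$-ring $R$.

For a connective spectrum $\mathfrak p$ write
$\mathfrak p^{\mathrm{str}}=\tau_{\geq0}\map(H\Z,\mathfrak p)$. This is an
$H\Z$-module, and
$\Gr_\infty(A,P)\simeq\Map_{H\Z}(HA,\mathfrak p^{\mathrm{str}})$. In particular,
if $\mathfrak p^{\mathrm{str}}$ is a discrete group $\Gamma$, then
$\Gr_\infty(A,P)$ is the set $\Hom(A,\Gamma)$. As usual, put
$\Gm(R)=(gl_1R)^{\mathrm{str}}$.

\begin{lemma}
\label{le:deloop}
Let $R$ be an $E_\infty$-ring such that $\Omega^\infty R$ is $K(A,n)$-null. Then
\[ \Map_*(K(A,n),BGL_1R)\simeq\Omega^{n-1}\Gr_\infty(A,GL_1R). \]
\end{lemma}

\begin{proof}
The left side is $\Omega^{n-1}\Gr_n(A,GL_1R)$. The base components of $GL_1R$ and
$\Omega^\infty R$ are equivalent spaces, so Lemma~\ref{le:stable} applies to
$P=GL_1R$.
\end{proof}


\section{The sphere spectrum}
\label{se:sphere}

Here we review two known theorems about the $p$-complete sphere $\bS_p$ and
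combine them using Lemma~\ref{le:deloop}.

\medskip

Let $\cK$ consist of $K(\Z,3)$ and the spaces $K(A,2)$ with $A$ finite. A space is
\textbf{$\cK$-null} if it is $K$-null for all $K\in\cK$. For $Y=\bS_p$ the next
result is due to Lee \cite{Lee}. We include a short deduction from the theorem of
Lin and Gunawardena, with no claim of originality.

\begin{prop}
\label{pr:lee}
Let $Y$ be the $p$-completion of a sum of copies of $\bS$. Then
$\map(\Sigma^\infty K,Y)=0$ for all $K\in\cK$.
\end{prop}

\begin{proof}
A product $\prod_I\bS_p$ is connective and $p$-complete, and its mod $p$ homology
is $\prod_I\F_p$ in degree zero. So it is the $p$-completion of a sum of at least
$|I|$ copies of $\bS$. Thus $Y$ is a retract of such a product, and we may assume
$Y=\bS_p$.

First let $K=K(\Z/p,2)$. The base point $q\colon *\to K$ has fiber $BC_p$. The
local system $q_*\bS$ on $K$ has fiber $\bS^{hC_p}$, and the cofiber $\mathcal T$
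of the norm map $q_!\bS\to q_*\bS$ has fiber $\bS^{tC_p}$ \cite[\S I.1]{NS}. The
composite from the constant system,
\[ \bS\to q_*\bS\to\mathcal T, \]
is a fiberwise $p$-completion by Lin and Gunawardena (see
\cite[Theorem III.1.7]{NS}). Complete at $p$ and take limits over $K$. We find
that the restriction $\map(\Sigma^\infty_+K,\bS_p)\to\bS_p$ has a left inverse.
It also has a right inverse, so it is an equivalence.

The case of a finite $p$-group $A$ follows by induction, using fibrations with
fiber $K(\Z/p,2)$. Torsion prime to $p$ does not affect mod $p$ homology. Finally,
$\operatorname{colim}_rK(\Z/p^r,2)\to K(\Z,3)$ is a mod $p$ homology equivalence.
\end{proof}

For a perfect $\F_p$-algebra $\kappa$, let $\bS W(\kappa)$ denote the spherical
Witt vectors. This is the unique connective $p$-complete $E_\infty$-ring with mod
$p$ homology $\kappa$. Its underlying spectrum is as in
Proposition~\ref{pr:lee}.

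\begin{thm}[Carmeli \cite{Ca}]
\label{th:carmeli}
The spectrum $\Gm(\bS W(\kappa))$ is the discrete group $\kappa^\times$. Moreover
$\pic(\bS_p)^{\mathrm{str}}\simeq\Sigma H\F_p^\times$, where $\F_p^\times$ maps
to $\pi_1\pic(\bS_p)=\Z_p^\times$ by the Teichm\"uller lift.
\end{thm}

\begin{cor}
\label{co:witt}
The space $BGL_1\bS W(\kappa)$ is $\cK$-null.
\end{cor}

\begin{proof}
Proposition~\ref{pr:lee} lets us apply Lemma~\ref{le:deloop} with $n=2$ or $3$.
The space $\Gr_\infty(A,GL_1\bS W(\kappa))$ is discrete by
Theorem~\ref{th:carmeli}, so its loop spaces are contractible.
\end{proof}

\begin{lemma}
\label{le:arith}
Let $R$ be an $E_\infty$-ring.
\begin{enumerate}
\item[(a)] Suppose that $\pi_0R$ is torsion-free and that $\pi_iR$ has finite
exponent for each $i>0$. Then $R\to\prod_pR^\wedge_p$ is an isomorphism on
$\pi_i$ for $i>0$. If every $BGL_1R^\wedge_p$ is $\cK$-null, so is $BGL_1R$.
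\item[(b)] If $R$ has an $E_\infty$-map to $\bS$, then $BGL_1R$ is not
$K(\Z,2)$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) follows from the usual formula for the homotopy groups of
a completion. The second follows because the spaces in $\cK$ are simply
connected. In (b), $BGL_1\bS$ is a retract of $BGL_1R$. The tautological line
bundle gives a map $\C P^\infty\to BGL_1\bS$, which is essential because
$w_2\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:grouprings}]
The space of $E_n$-ring maps $\bS[A]\to\bS[A']$ is $\Gr_n(A,GL_1\bS[A'])$. By
Proposition~\ref{pr:lee} and the first claim of Lemma~\ref{le:arith}(a),
$GL_1\bS[A']$ is $K(\Z,3)$-null. Lemmas~\ref{le:stable} and~\ref{le:allA} show
that for $n\geq3$ this mapping space agrees with the one for $n=\infty$. That
space is $\Hom(A,A')$ by \cite{CNY}.

For $n\leq2$ take $A=\Z$ and $A'=0$. Neither $\Gr_1(\Z,GL_1\bS)\simeq GL_1\bS$ nor
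$\Omega\Gr_2(\Z,GL_1\bS)\simeq\Map_*(\C P^\infty,BGL_1\bS)$ is contractible.
\end{proof}


\section{Coherence for equivariant spectra}
\label{se:equiv}

We now show that $c(\Sp^G)=3$ and compute the $E_\infty$-gradings. In this
section and the next, $G$ is finite and $R=\End(\one)$ is formed in $\Sp^G$.

\subsection{Preliminaries}
We use three standard facts. Write $W_H=N_G(H)/H$.

(E1) By the tom Dieck splitting, $R$ is connective, $\pi_0R=\sB$, and $\pi_iR$ is
finite for $i>0$.

(E2) By \cite{FLM}, the invertible $G$-spectra with $d_X=0$ are those which are
retracts of finite sums of copies of $\one$. The functor $\pi_0^G$ identifies them
with the invertible $\sB$-modules. Since $\Pic(\sB)$ is finite, they make up the
torsion in $\Pic(\Sp^G)$.

(E3) Fix a prime $p$, and let $L$ run over the conjugacy classes of subgroups
with no nontrivial $p$-group quotient. The symmetric monoidal functors
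$\Phi^L\colon\Sp^G\to\operatorname{Fun}(BW_L,\Sp)$ induce an equivalence of
$E_\infty$-rings
\[ R^\wedge_p\simeq\prod_L\map(\Sigma^\infty_+BW_L,\bS_p). \]
Indeed, $\sB_p$ is a product of local rings $e_L\sB_p$ with residue field $\F_p$,
where the $e_L$ are Dress's idempotents. By Araki \cite{Ar}, $\Phi^L$ identifies
the $e_L$-part of the $G$-equivariant stable stems with the $e_1$-part of the
$W_L$-equivariant ones. By the Segal conjecture \cite{Cl}, the $p$-completion of
the latter is the $p$-complete stable cohomotopy of $BW_L$.

\begin{prop}
\label{pr:Gnull}
The space $\cP(\Sp^G)$ is $\cK$-null.
\end{prop}

\begin{proof}
By (E3), $BGL_1R^\wedge_p$ is the base component of
$\prod_L\Map(BW_L,BGL_1\bS_p)$. This is a limit of $\cK$-null spaces by
Corollary~\ref{co:witt}. Now use (E1) and Lemma~\ref{le:arith}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Theorem~\ref{th:criterion} and Proposition~\ref{pr:Gnull} give the upper bound.
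The forgetful functor gives a map $R\to\bS$, so Lemma~\ref{le:arith}(b) gives the
lower bound.
\end{proof}

\begin{remark}
Finiteness of $G$ cannot be dropped: for the circle group the coherence degree is
infinite. If $\cP(\Sp^G)$ were $K(\Z,n)$-null, then $\Omega^\infty\End(\one)$
would be too. This would force $[\Sigma^iH\Q,\End(\one)]=0$ for $i\geq n$. But
$\Sigma\Sigma^\infty_+\C P^\infty$ is a summand of $\End(\one)$, so this group
contains $\Ext(\Q,\Z)\neq0$ for every even $i\geq0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:general}(a)]
By Proposition~\ref{pr:Gnull} and Lemmas~\ref{le:stable} and~\ref{le:allA}, it is
enough to show that $\pic(\Sp^G)^{\mathrm{str}}$ is the discrete group $\Gamma_G$.

Let $\pic_0\subseteq\pic(\Sp^G)$ consist of the components with $d_X=0$. A strict
structure on $X$ induces one on each $\bS_p\otimes\Phi^HX$, which forces
$d_X(H)=0$ by Theorem~\ref{th:carmeli}. So we may replace $\pic(\Sp^G)$ by
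$\pic_0$.

Let $\mathfrak b$ be the spectrum of the ordinary groupoid of invertible
$\sB$-modules. Invertible modules over the semilocal ring $\sB_p$ are free, so
(E2) gives a commutative square
\[
\begin{array}{ccc}
\pic_0&\longrightarrow&\prod_p\Sigma gl_1R^\wedge_p\\[3pt]
\downarrow&&\downarrow\\[3pt]
\mathfrak b&\longrightarrow&\Sigma H\widehat{\sB}^\times.
\end{array}
\]
The vertical maps are $1$-truncations, and their fibers agree by
Lemma~\ref{le:arith}(a). So the square is a pullback.

Apply the limit-preserving functor $(-)^{\mathrm{str}}$ on connective spectra. The
bottom row does not change, since its terms are $1$-truncated and $\eta$ acts on
them by zero. By (E3), $\Sigma gl_1R^\wedge_p$ is the base component of
$\prod_L\tau_{\geq0}\map(\Sigma^\infty_+BW_L,\pic(\bS_p))$. The strict elements of
this product form the space $\prod_L\Map(BW_L,B\F_p^\times)$. A component of that
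space is a family of characters $W_L\to\F_p^\times\subseteq\Z_p^\times$, and these
are the orientation characters of the underlying spherical fibrations. So only the
trivial component lies over $\Sigma gl_1R^\wedge_p$. Its fundamental group
$\prod_L\F_p^\times$ is the $p$-th factor of $\mu$. Hence the upper right corner
becomes $\Sigma H\mu$.

It follows that $\pic_0^{\mathrm{str}}$ is the groupoid of pairs $(M,x\mu)$, where
$M$ is an invertible $\sB$-module and $x$ generates
$M\otimes_{\sB}\widehat{\sB}$. The automorphism group of a pair is
$\sB^\times\cap\mu$. This is trivial, because $\mu$ has trivial component at the
prime $2$.

It remains to identify the isomorphism classes. An element
$g\in\widehat{\sN}^\times$ determines the pair $(\sN\cap g\widehat{\sB},\,g\mu)$.
Every pair is isomorphic to one of these, since $M\otimes_{\sB}\sN$ is free.
An isomorphism between two such pairs is multiplication by an element of
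$\sN^\times$. So the group of isomorphism classes is $\Gamma_G$, and forgetting
$x$ is the projection to $\Pic(\sB)$.
\end{proof}

Theorem~\ref{th:one}(b) follows at once, since $\Gamma_G\to\Pic(\sB)$ is
surjective.


\section{Braided and associative gradings}
\label{se:low}

Two levels lie below the coherence degree of $\Sp^G$. For $E_2$-gradings we
reduce to complex representations of $p$-groups. For $E_1$-gradings we use the
$K(1)$-local logarithm.

\subsection{The braided case}
Let $Y$ be the fiber of the bottom cell inclusion
$\bS\to\Sigma^{-2}\Sigma^\infty\C P^\infty$. It has cells in dimensions
$1,3,5,\ldots$, and its bottom cell maps to $\bS$ by $\eta$. For a spectrum
$\mathfrak q$ and $x\in\pi_0\mathfrak q$, let $o(x)\in[Y,\mathfrak q]$ be the
restriction of $x$ to $Y$. This class is natural in $\mathfrak q$ and additive in
$x$. An invertible object $X$ is $E_2$ exactly when $o(X)=0$. Since $Y$ is
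$1$-connective, there is a natural exact sequence
\[
0\to[Y,\tau_{\geq2}\mathfrak q]\to[Y,\mathfrak q]\to\pi_1\mathfrak q, \tag{$*$}
\]
and the last map sends $o(x)$ to $\eta x$.

\begin{lemma}
\label{le:pgroup}
Let $P$ be a finite $p$-group and let $X\in\Pic(\Sp^P)$. If all values of $d_X$
are even, then $o(X)=0$.
\end{lemma}

\begin{proof}
By \cite{FLM}, $X$ is a desuspension of a generalized homotopy representation.
The dimension functions of these satisfy the Borel--Smith conditions, and for a
$p$-group every such function comes from a virtual real representation
\cite[\S III.5]{tD}. So there is a $V\in RO(P)$ with $d_X(H)=\dim V^H$ for all
$H$. Galois conjugation preserves these dimensions. We may therefore assume that
$V$ involves at most one irreducible from each Galois orbit.

Let $U$ be an irreducible of real type occurring in $V$. By Roquette \cite{Ro},
an irreducible character of a $p$-group has rational Schur index $1$ unless it is
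quaternionic. So the sum $\overline U$ of the distinct Galois conjugates of $U$ is
defined over $\Q$. By the Ritter--Segal theorem \cite{Se}, it is a virtual
permutation representation $\sum n_H\R[P/H]$. The multiplicity of $U$ in $V$ is
then
\[ \langle V,\overline U\rangle=\sum n_H\dim V^H, \]
which is even. The irreducibles of the other two types admit complex structures.
Hence $V$ underlies a virtual complex representation.

For a complex representation $V'$, the functor $E\mapsto S^{E\otimes_\C V'}$ on
complex vector spaces gives a map $ku\to\pic(\Sp^P)$ taking $1$ to $S^{V'}$. The
class $o(1)\in[Y,ku]$ is zero because $ku$ is complex oriented. Thus $o(S^V)=0$.
Finally, $X\otimes S^{-V}$ has dimension function zero, so it is $E_\infty$ by
Theorem~\ref{th:one}(b). Additivity gives $o(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}(a)]
The element $\eta X\in\sB^\times$ is the self-twist of $X$, which equals $\tau_X$
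by \cite[\S4]{Du}. Its mark at $H$ is $(-1)^{d_X(H)}$, because $\Phi^H$ is
symmetric monoidal. So $\tau_X=1$ if and only if $d_X$ is even, and by $(*)$ this
condition is necessary.

Assume it holds, so that $o(X)\in[Y,\tau_{\geq2}\pic(\Sp^G)]$. By (E3) and
Lemma~\ref{le:arith}(a),
\[
\tau_{\geq2}\pic(\Sp^G)\simeq
\prod_{p,L}\tau_{\geq2}\map(\Sigma^\infty_+BW_L,\pic(\bS_p)).
\]
On the right we may replace $\pic(\bS_p)$ by the $p$-local spectrum
$\tau_{\geq2}\pic(\bS_p)$. The transfer then shows that restriction to a Sylow
$p$-subgroup $P\leq W_L$ is split injective on the factor indexed by $(p,L)$.

By the injectivity in $(*)$, it now suffices to show that $o$ vanishes on the
image of $X$ in each $\map(\Sigma^\infty_+BP,\pic(\bS_p))$. This image comes from
the invertible $P$-spectrum $\Phi^LX$, whose dimension function is even. So
Lemma~\ref{le:pgroup} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}(b)]
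Gradings can be restricted along homomorphisms, and they can be multiplied using
the $E_\infty$-structure of $\cP(\Sp^G)$. So a homomorphism out of a finite direct
sum lifts if and only if it lifts on each summand. Write $A=T\oplus\Z^r$. Apply
Theorem~\ref{th:general}(a) to $T$ and Theorem~\ref{th:one}(a) to the maps
$\Z\to A$.
\end{proof}

\subsection{The associative case}
Fix an odd prime $p$ and a power $m=p^r>1$. Restriction to the $2$-skeleton of
$B\Z/m$, which is a Moore space, gives a homomorphism
\[
\partial\colon[\Sigma^\infty B\Z/m,\Sigma^2gl_1R^\wedge_p]\longrightarrow
\sB_p^\times/(\sB_p^\times)^m.
\]
The following is the main calculation of this section.

\begin{lemma}
\label{le:root}
The map $\partial$ is zero.
\end{lemma}

\begin{proof}
Let $u\in\sB_p^\times$ represent $\partial f$. Roots of unity of order prime to
$p$ are $m$-th powers, so we may assume that all marks of $u$ lie in $1+p\Z_p$.
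Suppose $u\neq1$, and choose $H$ of largest order with $u_H\neq1$. Let $Q$ be a
Sylow $p$-subgroup of $W_H$, and put $\lambda=\log u_H$. We claim that
\[ \lambda\in m\cdot\max(p,|Q|)\,\Z_p. \tag{$**$} \]

Granting this, we have $u_H=(1+b|W_H|)^m$ for some $b\in\Z_p$ with
$b|W_H|\in p\Z_p$. Let $e$ be the primitive idempotent of $\sB_p$ with mark $1$ at
$H$, and put $v=1+be[G/H]$. Since $e\sB_p$ is local with residue field $\F_p$, all
marks of $v$ lie in $1+p\Z_p$, and $v$ is a unit. We have $v_H^m=u_H$, and $v_K=1$
unless $K$ is subconjugate to $H$. Replace $u$ by $uv^{-m}$ and repeat. After
finitely many steps $u=1$.

To prove $(**)$, let $E=\map(\Sigma^\infty_+BQ,KU_p)$. Its homotopy is even, and
$\pi_0E=RU(Q)\otimes\Z_p$. The functor $\Phi^H$ gives $E_\infty$-maps
\[ R^\wedge_p\to\map(\Sigma^\infty_+BQ,L_{K(1)}\bS)\to E. \]
The image $\bar u\in\pi_0E$ of $u$ has character
$w\mapsto u_{\langle H,w\rangle}$. By the choice of $H$, this is $u_H$ at $w=1$
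and is $1$ elsewhere.

Rezk's logarithm $\ell\colon gl_1E\to E$ is a map of spectra, natural in the
$K(1)$-local $E_\infty$-ring $E$. On $\pi_0$ it is given by
$\ell(x)=\frac1p\log(x^p/\psi^px)$ \cite[Theorem 1.9]{Re}. Applying it to $f$
gives a class in
\[ \widetilde{KU}{}_p^{\,2}(B\Z/m\wedge BQ_+). \]
By naturality this class lifts to $L_{K(1)}\bS$-cohomology, so it is fixed by the
Adams operation $\psi^t$ with $t=1+m|Q|$. The displayed group is a summand of
$RU(\Z/m\times Q)\otimes\pi_{-2}KU_p$. It is therefore torsion-free, and $\psi^t$
acts on it as the scalar $t^{-1}$. So the class is zero. Restricting to the
$2$-skeleton of $B\Z/m$, we conclude that $\ell(\bar u)\in m\,\pi_0E$.

The character of $\ell(\bar u)$ is
$w\mapsto\log\bar u(w)-\frac1p\log\bar u(w^p)$. Pairing it with an irreducible
character $\chi$ of $Q$ gives
\[
\frac{\lambda}{|Q|}\Bigl(\chi(1)-\frac1p\sum_{w^p=1}\overline{\chi(w)}\Bigr)
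\in m\Z_p.
\]
If $Q$ is trivial, the bracket is $1-1/p$. If $Q$ is cyclic and nontrivial, take
$\chi$ faithful; the bracket is then $1$. If $Q$ is not cyclic, take $\chi$
trivial. Since $p$ is odd, Kulakoff's theorem \cite{Ku} says that $p^2$ divides
the number of solutions of $w^p=1$ in $Q$, so the bracket is a $p$-adic unit. In
each case $(**)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}(c)]
Every invertible object is $E_1$, so the condition is sufficient by part (a). For
necessity we may assume $A=\Z/m$, with $m=p^r$ as above.

An $E_1$-grading is then a map $\Sigma^{-1}\Sigma^\infty B\Z/m\to\pic_0$. Its
restriction to the $2$-skeleton gives an invertible $\sB$-module $M$ representing
$\phi(1)$, together with an isomorphism $\theta\colon M^{\otimes m}\to\sB$. Choose
a generator $x$ of $M\otimes_{\sB}\widehat{\sB}$, and put
$u=\theta(x^{\otimes m})\in\widehat{\sB}^\times$. Changing $x$ changes $u$ by an
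arbitrary $m$-th power.

Up to inversion, the $p$-component of $u$ represents the value of $\partial$ on
the $p$-completed grading. So it is an $m$-th power by Lemma~\ref{le:root}. For a
prime $p'\neq p$, the group $\sB_{p'}^\times$ is the product of its factor of
$\mu$ and a pro-$p'$ group, and the latter is $m$-divisible. We can therefore
choose $x$ so that $u\in\mu$. Then $(M,x\mu)$ is an element of $\Gamma_G$ of order
dividing $m$, and it lifts $\phi(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:nograding}]
Let $p$ be odd, with $p^2$ dividing $|G|$. Let
$g\in\sN_p^\times\subseteq\widehat{\sN}^\times$ have mark $1+p$ at the trivial
subgroup and mark $1$ elsewhere. Its class in $\Pic(\sB)$ has $p$-power order. By
Theorem~\ref{th:general}(c), it suffices to show that this class is not the image
of a torsion element of $\Gamma_G$.

The projection $\widehat{\sN}^\times\to1+p\sN_p$ factors through $\Gamma_G$, has
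torsion-free target, and carries $\widehat{\sB}^\times$ into $\sB_p$. So if the
class had a torsion lift, $g$ would lie in $\sB_p$. Then $g-1$ would be a
$\Z_p$-multiple of $[G/1]$, since its marks at nontrivial subgroups vanish. This
would give $p\in|G|\Z_p$, a contradiction.
\end{proof}


\section{Coherence for motivic spectra}
\label{se:motivic}

We compare the endomorphisms of the motivic sphere with a ring obtained by Galois
descent. The coherence degree is read off from the top homotopy group of the
fiber.

\subsection{Preliminaries}
Let $k$ have characteristic zero and cohomological dimension at most $d$, and put
$\cG=\operatorname{Gal}(\bar k/k)$. For $E\in\SH(k)$ and a finite \'etale
$k$-algebra $k'$, write $E(k')=\map(\Sigma^\infty_+\operatorname{Spec}k',E)$.
Extend this to filtered colimits of such algebras, and define
\[
E^h=\Tot E\bigl(\bar k^{\otimes_k(\bullet+1)}\bigr),\qquad
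F(E)=\operatorname{fib}\bigl(E(k)\to E^h\bigr).
\]
These are exact functors of $E$. For a profinite set $T=\lim T_i$, put
$\bS^T=\operatorname{colim}\bS^{T_i}$. Then
$E(\bar k^{\otimes(j+1)})\simeq E(\bar k)\otimes\bS^{\cG^j}$.

Let $f_q\one$ and $s_q\one$ be the effective covers and slices of the motivic
sphere. They commute with base change to $\bar k$. We use the following results.

(M1) The unit $\bS\to\one(\bar k)$ is an equivalence \cite{L2}.

(M2) One has $s_0\one=M\Z$, and for $q\geq1$,
\[ s_q\one\simeq\bigoplus_{s=1}^q\Sigma^{2q-s,q}M(\Ext^{s,2q}) \]
\cite{L2,RSO}. Here $\Ext^{s,2q}$ is the Adams--Novikov $E_2$-term. These groups
are finite, and $\Ext^{1,2q}$ has even order \cite{Ra}.

(M3) For each $i$ and $q$, the map
$\pi_i(f_{q'}\one)(k)\to\pi_i(f_q\one)(k)$ is zero for $q'\gg q$ \cite{L1}. The
same holds over $\bar k$.

(M4) Let $D$ be a finite abelian group, let $q\geq0$, and let $E=\Sigma^{0,q}MD$.
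Then $E(\bar k)$ is the Tate twist $D(q)$ in degree zero, so
$\pi_{-i}E^h=H^i(\cG;D(q))$. The map $\pi_{-i}E(k)\to\pi_{-i}E^h$ is an
isomorphism for $i\leq q$, and its source vanishes for $i>q$. This is the
Beilinson--Lichtenbaum theorem \cite{Vo}.

\begin{prop}
\label{pr:QL}
Suppose $d\geq2$. Then $\pi_iF(\one)=0$ for $i>d-4$, and
\[ \pi_{d-4}F(\one)\cong H^d\bigl(\cG;\Ext^{1,2d-2}(d-1)\bigr). \]
\end{prop}

\begin{proof}
Let $q\geq1$. By (M2) and (M4), the homotopy of $F(s_q\one)$ is the sum of the
groups
\[
H^i\bigl(\cG;\Ext^{s,2q}(q)\bigr)\quad\text{in degree }2q-s-i-1,
\qquad s\geq1,\quad i>q.
\]
So $F(s_q\one)=0$ for $q\geq d$. In general its homotopy vanishes above degree
$q-3$, and in that degree it is $H^{q+1}(\cG;\Ext^{1,2q}(q))$. The homotopy of
$F(s_0\one)$ vanishes above degree $-3$, because $H^0(\cG;\Z)=\Z$ and
$H^1(\cG;\Z)=0$.

Next we check convergence. By (M3), $\lim_q(f_q\one)(k)=0$, and likewise over
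$\bar k$. Each $(s_q\one)(\bar k)$ is $q$-connective by (M2) and (M4). It follows
that $(f_q\one)(\bar k)$ is $q$-connective, and hence so is each
$(f_q\one)(\bar k^{\otimes(j+1)})$. Limits commute with $\Tot$, so
$\lim_q(f_q\one)^h=0$. Thus $\lim_qF(f_q\one)=0$.

This tower is constant for $q\geq d$, so $F(f_d\one)=0$. Therefore $F(\one)$ has a
finite filtration with layers $F(s_q\one)$ for $0\leq q\leq d-1$. The cofiber of
$F(s_{d-1}\one)\to F(\one)$ has no homotopy above degree $d-5$, and the result
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Put $R=\one(k)=\End(\one)$ and $R^h=\one^h$. By (M1), base change to $\bar k$
gives an $E_\infty$-map $R\to\bS$. So $c(\SH(k))\geq3$ by
Lemma~\ref{le:arith}(b).

Again by (M1), $R^h$ is the totalization of the $E_\infty$-rings $\bS^{\cG^j}$.
The homotopy groups of $\bS^{\cG^j}$ are the groups of locally constant functions
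$\cG^j\to\pi_*\bS$. Its $p$-completion is $\bS W(\kappa)$, where $\kappa$ is the
perfect ring of locally constant functions $\cG^j\to\F_p$. By
Corollary~\ref{co:witt} and Lemma~\ref{le:arith}(a), each $BGL_1\bS^{\cG^j}$ is
$K(\Z,3)$-null. Since $GL_1$ preserves limits, $BGL_1R^h$ is the base component of
their totalization. So it is $K(\Z,n)$-null for all $n\geq3$.

Let $\Phi$ be the fiber of $BGL_1R\to BGL_1R^h$. For $n\geq3$ we obtain
\[ \Map_*(K(\Z,n),\cP(\SH(k)))\simeq\Map_*(K(\Z,n),\Phi), \]
and $\pi_i\Phi\cong\pi_{i-1}F(\one)$ for $i\geq2$. For the upper bound we may
enlarge $d$ so that $d\geq5$. Then $\Phi$ is $(d-3)$-truncated by
Proposition~\ref{pr:QL}, so the mapping space is contractible for $n=d-2$. Apply
Theorem~\ref{th:criterion}.

Only $d\geq6$ remains for the last assertion. For $n=d-3$ the mapping space is
the discrete group
\[ \pi_{d-3}\Phi\cong H^d\bigl(\cG;\Ext^{1,2d-2}(d-1)\bigr). \]
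The coefficient module surjects onto $\Z/2$, and $H^d(\cG;-)$ is right exact on
finite modules. So this group is nonzero if $H^d(k;\Z/2)\neq0$, and then
$c(\SH(k))>d-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:RC}]
Betti realization $\SH(k)\to\Sp^G$ is a retraction of a fully faithful symmetric
monoidal functor. This is due to Levine \cite{L2} for $k=\C$ and to Heller and
Ormsby \cite{HO} for $k=\R$. So it induces an equivalence on $\End(\one)$, and
$c(\SH(k))=c(\Sp^G)=3$. It also follows that $\pic(\SH(k))$ is the pullback of
$\pic(\Sp^G)$ along $H\Pic(\SH(k))\to H\Pic(\Sp^G)$. Hence a homomorphism and its
realization have equivalent spaces of $E_n$-lifts.
\end{proof}


\section{The chromatic case}
\label{se:chromatic}

The remaining part of Theorem~\ref{th:main} rests on the calculation of Ravenel
and Wilson \cite{RW} (see \cite[Appendix]{JW} for $p=2$). They show that
$K(\Z,n)$ is $K(h)$-acyclic if and only if $n\geq h+2$, and that $K(\Z/p,h+1)$ is
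$K(h)$-acyclic.

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Put $R=\End(\one)$. The $K(h)$-local category has no nonzero proper localizing
subcategories \cite[Theorem 7.5]{HS}. Therefore $\map(\Sigma^\infty K(\Z,h+1),R)$
is nonzero. Being $K(h)$-local, it has homotopy in arbitrarily high degrees. So
$\Omega\cP(\cC)$ is not $K(\Z,h+1)$-null, and neither is $\cP(\cC)$. This gives
$c(\cC)\geq h+2$.

For $n\geq h+2$ the space $\Omega^\infty R$ is $K(\Z,n)$-null, and
Lemma~\ref{le:deloop} gives
\[ \Map_*(K(\Z,n),\cP(\cC))\simeq\Map(\Sigma^{n-1}H\Z,gl_1R). \]
The left side has contractible loop space. So for $n=h+2$ it is the discrete group
$U=\pi_{h+1}\Gm(R)$, and for $n=h+3$ it is contractible. Thus $c(\cC)=h+2$ if
$U=0$, and $c(\cC)=h+3$ otherwise. For the Lubin--Tate theory of an algebraically
closed field, $U\cong\Z_p$ by \cite[Theorem 8.17]{BSY}.

Finally let $R=L_{K(h)}\bS$. Since $\tau_{\geq1}gl_1R$ is $p$-complete,
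\[ U\simeq\lim_r\Map(\Sigma^hH\Z/p^r,gl_1R). \]
By \cite{CSY}, the $r$-th term is the space of $R$-algebra maps
$\prod_{j\leq r}R[\omega_{p^j}]\to R$. Here $R[\omega_{p^j}]$ is a
$(\Z/p^j)^\times$-Galois extension, classified by a surjective character of the
Morava stabilizer group. It admits a map to $R$ only when $p^j\leq2$, in which
case it equals $R$. As $\pi_0R$ has no nontrivial idempotents, each term is
trivial for odd $p$ and has order $2$ for $p=2$. So $U=0$ for odd $p$, and
$|U|\leq2$ for $p=2$. But the $p$-torsion of $U$ is
$\Map(\Sigma^{h+1}H\Z/p,gl_1R)$, which is trivial because $K(\Z/p,h+1)$ is
$K(h)$-acyclic. Hence $U=0$ in all cases.
\end{proof}


\end{document}
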